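\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}

\newtheorem{definition}{Definition}[section]
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A short proof of the higher derived bracket theorem
for Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uchino proved that a deformation of the differential of a dg Leibniz
algebra gives a strong homotopy (sh) Leibniz algebra, whose operations
are higher derived brackets. We give a short, self-contained proof.
Fixing the first argument of a higher derived bracket produces a
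shorter one, attached to an inner derivation. The theorem follows by an
induction whose step is one application of the Jacobi identity for
commutators.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

Let $(V,\{,\})$ be a graded Leibniz algebra with a differential $d$.
Kosmann-Schwarzbach \cite{K}, developing an idea of Koszul, showed that
the {\em derived bracket} $\pm\{dx,y\}$ makes the shifted space a
Leibniz algebra. Voronov (2005) \cite{Vo} obtained sh Lie algebras by
projecting iterated Lie brackets onto an abelian subalgebra.
Uchino (2009) \cite{U1} found a construction which needs neither
skewsymmetry nor an abelian subalgebra. His theorem says that if
$\delta_{0}+t\delta_{1}+t^{2}\delta_{2}+\cdots$ is a differential on
$V[[t]]$, then the brackets
$$
\pm\{\ldots\{\{\delta_{i-1}x_{1},x_{2}\},x_{3}\},\ldots,x_{i}\},
\qquad i\ge 1,
$$
form an sh Leibniz algebra in the sense of Ammar and Poncin \cite{AP}.

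The $(m+1)$-ary bracket built in this way from a derivation $D$ extends
to an operator $D^{(m)}$ on the tensor space of $V$. Uchino reduces the
theorem to the relation
\begin{equation}\label{intro1}
[D^{(m)},E^{(n)}]=[D,E]^{(m+n)},
\end{equation}
which holds the whole difficulty. He proves it in \cite[Section 6]{U1}
by removing the {\em last} argument. The compositions are expanded into
sums over unshuffles, the terms are rewritten by an auxiliary identity
for iterated brackets, and the resulting double and triple sums are
reindexed, with their signs. For Lie brackets he gave a second
verification by direct expansion in \cite[Appendix A2]{U3}.
These are the only proofs known to us.

In this note we keep Uchino's reduction and prove (\ref{intro1}) by
removing the {\em first} argument. Let $x^{(-1)}$ be the operator
$w\mapsto x\ot w$, and for $m\ge 0$ let $x^{(m)}$ be the operator
attached to the inner derivation $\{x,-\}$. The definitions give
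\begin{equation}\label{intro2}
[D^{(m)},x^{(-1)}]=(Dx)^{(m-1)}.
\end{equation}
By the Jacobi identity and induction on $m+n$, the two sides of
(\ref{intro1}) then have the same commutator with every $x^{(-1)}$.
Both kill the empty word, so they are equal. This argument, written out
in Section 5, expands no composition of brackets and needs no auxiliary
identity. Sections 2--4 contain the definitions and the reduction,
including all signs. No result from the literature is assumed, and no
coalgebra theory is used.

The type of induction is not new. It comes from the theory of Kantor's
universal graded Lie algebra \cite{Ka}; see Lavau and Palmkvist
\cite[Section 3.2]{LaP}, where it shows that the canonical map into that
algebra preserves brackets. Claim \ref{cartan}, from which we read off
(\ref{intro2}), is a version for arbitrary arity of the Cartan formula on
the Leibniz complex (cf.\ Loday and Pirashvili \cite{LoP}). The notation
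imitates the action of a loop algebra on its vacuum module. Uchino himself
writes partially evaluated brackets through inner derivations in
\cite[Section 4.4]{U2}, to treat the mixed terms of a Loday pair, but there
he quotes (\ref{intro1}) for the pure Leibniz terms. Our contribution is
to observe that (\ref{intro2}) lets Kantor's induction prove
(\ref{intro1}) itself.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation and Assumptions}

Vector spaces are graded, over a field $\mathbb{K}$ of characteristic zero
(but see Remark \ref{ring}). Elements and maps in formulas are
homogeneous, and $|x|$ is the degree of $x$. Only the parities of degrees
matter in the proofs. Tensor products of maps obey the Koszul rule, so that
$$
(f\ot g)(f'\ot g')=(-1)^{|g||f'|}ff'\ot gg'.
$$
The commutator $[A,B]:=AB-(-1)^{|A||B|}BA$ satisfies the Jacobi identity
\begin{equation}\label{jacobi}
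[[A,B],C]=[A,[B,C]]-(-1)^{|A||B|}[B,[A,C]].
\end{equation}
We call $(x_{1},\ldots,x_{n}):=x_{1}\ot\cdots\ot x_{n}$ a {\em word}.
For $\sigma\in S_{n}$ we put
$$
\hat{\sigma}(x_{1},\ldots,x_{n}):=
\e(\sigma)(x_{\sigma(1)},\ldots,x_{\sigma(n)}),
$$
where $\e(\sigma)$ is the Koszul sign. An $(a,b)$-{\em unshuffle} is an
element of $S_{a+b}$ which is increasing on $\{1,\ldots,a\}$ and on
$\{a+1,\ldots,a+b\}$. It acts on longer words by fixing the remaining
letters. The shift $s:V\to sV$ has degree $1$. Since it is odd,
\begin{equation}\label{shift}
(s^{-1})^{\ot n}s^{\ot n}=(-1)^{\frac{n(n-1)}{2}},\qquad
\sgn(\sigma)\,\hat{\sigma}\,s^{\ot n}=s^{\ot n}\hat{\sigma}.
\end{equation}

\subsection{Leibniz algebras and derived brackets}

Let $\{,\}$ be a bilinear bracket of degree $0$ on $V$, and put
$\ad(x):=\{x,-\}$. A linear map $D$ is a {\em derivation} if
$D\{x,y\}=\{Dx,y\}+(-1)^{|D||x|}\{x,Dy\}$, that is, if
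\begin{equation}\label{der}
[D,\ad(x)]=\ad(Dx)\qquad\text{for all }x\in V.
\end{equation}
The derivations span a space $\Der(V)$, closed under commutators.
We call $V$ a (left) {\em Leibniz algebra} if every $\ad(x)$ is a
derivation:
$$
\{x,\{y,z\}\}=\{\{x,y\},z\}+(-1)^{|x||y|}\{y,\{x,z\}\}.
$$
From now on $V$ is a Leibniz algebra. As in \cite{U1}, for
$D\in\Der(V)$ we write $N_{1}D:=D$ and
$$
N_{i}D(x_{1},\ldots,x_{i}):=
\{\ldots\{\{Dx_{1},x_{2}\},x_{3}\},\ldots,x_{i}\}.
$$
The same iterated bracket without $D$ is denoted by $N_{i}$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}[\cite{AP}; signs as in \cite{U1}]\label{shdef}
Let $W$ be a graded space with maps $l_{i}:W^{\ot i}\to W$ of degree
$2-i$, $i\ge 1$. Put
\begin{multline*}
J_{n}(y_{1},\ldots,y_{n}):=\\
\sum_{i+j=n+1}\sum_{k=j}^{n}\sum_{\sigma}
\sgn(\sigma)\e(\sigma)(-1)^{(k+1-j)(j-1)}
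(-1)^{j(|y_{\sigma(1)}|+\cdots+|y_{\sigma(k-j)}|)}\\
l_{i}\big(y_{\sigma(1)},\ldots,y_{\sigma(k-j)},
l_{j}(y_{\sigma(k+1-j)},\ldots,y_{\sigma(k-1)},y_{k}),
y_{k+1},\ldots,y_{n}\big),
\end{multline*}
where $\sigma$ runs over the $(k-j,j-1)$-unshuffles.
Then $W$ is an sh Leibniz algebra if $J_{n}=0$ for all $n\ge 1$.
\end{definition}

Let $\delta_{0},\delta_{1},\ldots$ be derivations of $V$ of degree $1$.
The series $\delta_{t}:=\sum t^{a}\delta_{a}$ is a {\em deformation} of
the differential $\delta_{0}$ if $\delta_{t}^{2}=0$, that is, if
\begin{equation}\label{deform}
\sum_{a+b=r}\delta_{a}\delta_{b}=0\qquad\text{for all }r\ge 0.
\end{equation}

\begin{definition}[\cite{U1}]\label{hdb}
The higher derived brackets on $sV$ are the maps
$$
l_{i}:=(-1)^{\frac{(i-1)(i-2)}{2}}\,
s\,N_{i}\,(s^{-1})^{\ot i}\,
\big(s\delta_{i-1}s^{-1}\ot 1^{\ot(i-1)}\big),\qquad i\ge 1.
$$
\end{definition}

The map $l_{i}$ has degree $2-i$. Its sign disappears when we return to $V$.

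\begin{proposition}\label{unshift}
Put $\pa_{i}:=N_{i}\delta_{i-1}$. Then $l_{i}s^{\ot i}=s\pa_{i}$.
\end{proposition}
\begin{proof}
The Koszul rule gives
$$
\big(s\delta_{i-1}s^{-1}\ot 1^{\ot(i-1)}\big)s^{\ot i}
=(-1)^{i-1}s^{\ot i}\big(\delta_{i-1}\ot 1^{\ot(i-1)}\big).
$$
By (\ref{shift}), the total exponent of $-1$ is
$\frac{(i-1)(i-2)}{2}+(i-1)+\frac{i(i-1)}{2}=i(i-1)$, which is even.
\end{proof}

\begin{theorem}[{Uchino \cite[Theorem 3.4]{U1}}]\label{main}
For every Leibniz algebra $V$ and every deformation $\delta_{t}$, the
brackets of Definition \ref{hdb} make $sV$ an sh Leibniz algebra.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Sh Leibniz algebras and operators (cf.\ \cite{AP})}

We work on $TV:=\mathbb{K}\oplus V\oplus V^{\ot 2}\oplus\cdots$, in which
the empty word spans $\mathbb{K}$. A map $f:V^{\ot j}\to V$, $j\ge 1$,
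extends to an operator $f^{c}$ on $TV$, given on $V^{\ot n}$ by
\begin{equation}\label{fc}
f^{c}:=\sum_{k=j}^{n}\sum_{\sigma}
\big(1^{\ot(k-j)}\ot f\ot 1^{\ot(n-k)}\big)\hat{\sigma},
\end{equation}
with $\sigma$ as in Definition \ref{shdef}. Thus $f^{c}$ selects $j$
letters of a word in all possible ways, applies $f$ to them in their
given order, and puts the value in the place of the last selected letter.
It equals $f$ on $V^{\ot j}$ and vanishes on shorter words.

The next lemma is the usual translation of Definition \ref{shdef}.
We include the check of signs for completeness.

\begin{lemma}\label{translate}
On $V^{\ot n}$ we have
$J_{n}s^{\ot n}=(-1)^{n-1}s\sum_{i+j=n+1}\pa_{i}^{c}\pa_{j}^{c}$.
\end{lemma}
\begin{proof}
Put $p:=k-j$ and $q:=n-k$. The term of $J_{n}$ with indices
$(i,j,k,\sigma)$ is
$$
(-1)^{(p+1)(j-1)}\,l_{i}\,(1^{\ot p}\ot l_{j}\ot 1^{\ot q})\,
\sgn(\sigma)\hat{\sigma}.
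$$
Proposition \ref{unshift} and the Koszul rule give
\begin{align*}
(1^{\ot p}\ot l_{j}\ot 1^{\ot q})s^{\ot n}
&=(-1)^{jp}\,s^{\ot p}\ot s\pa_{j}\ot s^{\ot q}\\
&=(-1)^{jp+q}\,s^{\ot i}(1^{\ot p}\ot\pa_{j}\ot 1^{\ot q}).
\end{align*}
Moreover $(p+1)(j-1)+jp+q\equiv p+j+q-1=n-1$ modulo $2$.
By (\ref{shift}), our term composed with $s^{\ot n}$ is therefore
$(-1)^{n-1}s\pa_{i}(1^{\ot p}\ot\pa_{j}\ot 1^{\ot q})\hat{\sigma}$.
Summing and using (\ref{fc}) gives the lemma.
\end{proof}

\subsection{The key Lemma}

For $D\in\Der(V)$ and $m\ge 0$, put
$$
D^{(m)}:=(N_{m+1}D)^{c}.
$$
This operator has degree $|D|$, is linear in $D$, and vanishes on
$\mathbb{K}$. The following is the statement of \cite[Lemma 4.2]{U1}.
Its new proof is in Section 5.

\begin{lemma}\label{key}
For all $D,E\in\Der(V)$ and all $m,n\ge 0$,
$$
[D^{(m)},E^{(n)}]=[D,E]^{(m+n)}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
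The operators $\pa_{a+1}^{c}=\delta_{a}^{(a)}$ are odd. Hence, by
Lemma \ref{key} and (\ref{deform}),
$$
\sum_{i+j=n+1}\pa_{i}^{c}\pa_{j}^{c}
=\frac{1}{2}\sum_{a+b=n-1}[\delta_{a}^{(a)},\delta_{b}^{(b)}]
=\Big(\sum_{a+b=n-1}\delta_{a}\delta_{b}\Big)^{(n-1)}=0.
$$
Lemma \ref{translate} now gives $J_{n}=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{key}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We regard $x\in V$ as a map with no arguments, and put
$x^{c}(w):=x\ot w$ for $w\in TV$. For $f:V^{\ot j}\to V$, $j\ge 1$, let
$f_{x}:=f(x,-,\ldots,-)$. This map has $j-1$ arguments and degree
$|f|+|x|$.

\begin{claim}\label{cartan}
$[f^{c},x^{c}]=(f_{x})^{c}$.
\end{claim}
\begin{proof}
We must show that, for every word $w$,
$$
f^{c}(x\ot w)=(-1)^{|f||x|}\,x\ot f^{c}(w)+(f_{x})^{c}(w).
$$
For $j=1$ the operator $f^{c}$ applies $f$ to each letter in turn, and this
is the product rule. Let $j\ge 2$. In a term of the left-hand side, let
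$v$ be the word of selected letters of $w$; it is nonempty. Let $u$ and
$u'$ be the words of unselected letters of $w$ before and after the last
letter of $v$, and let $\e$ be the Koszul sign of rearranging $w$ into
$u\ot v\ot u'$. If $x$ is not selected, the term is
$$
\e\,(-1)^{|f|(|x|+|u|)}\,x\ot u\ot f(v)\ot u',
$$
and these terms add up to $(-1)^{|f||x|}x\ot f^{c}(w)$.
If $x$ is selected, then both $f$ and $x$ pass $u$. The term is
$$
\e\,(-1)^{(|f|+|x|)|u|}\,u\ot f_{x}(v)\ot u',
$$
and these terms add up to $(f_{x})^{c}(w)$.
\end{proof}

Since $\ad(x)$ is a derivation, we may define
$$
x^{(-1)}:=x^{c},\qquad x^{(m)}:=\ad(x)^{(m)}\quad(m\ge 0).
$$
By the definition of $N_{i}D$, we have $(N_{1}D)_{x}=Dx$ and
$(N_{m+1}D)_{x}=N_{m}\ad(Dx)$ for $m\ge 1$. So Claim \ref{cartan} gives
\begin{equation}\label{step}
[D^{(m)},x^{(-1)}]=(Dx)^{(m-1)}\qquad(m\ge 0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{key}]
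Fix $m,n\ge 0$. Assume that the lemma holds, for all derivations, whenever
the sum of the indices is less than $m+n$. For $m=n=0$ this assumes
nothing. Then for every $y\in V$,
\begin{equation}\label{ind}
[D^{(m)},y^{(n-1)}]=(Dy)^{(m+n-1)},\qquad
[E^{(n)},y^{(m-1)}]=(Ey)^{(m+n-1)}.
\end{equation}
Indeed, for $n=0$ the first identity is (\ref{step}). For $n\ge 1$ it is
the induction hypothesis for the derivations $D$ and $\ad(y)$, combined
with (\ref{der}). The second identity follows in the same way.

Now let $x\in V$. By (\ref{jacobi}), (\ref{step}) and (\ref{ind}),
\begin{align*}
\big[[D^{(m)},E^{(n)}],x^{(-1)}\big]
&=[D^{(m)},(Ex)^{(n-1)}]-(-1)^{|D||E|}[E^{(n)},(Dx)^{(m-1)}]\\
&=\big([D,E]x\big)^{(m+n-1)}\\
&=\big[[D,E]^{(m+n)},x^{(-1)}\big].
\end{align*}
Thus $R:=[D^{(m)},E^{(n)}]-[D,E]^{(m+n)}$ satisfies
$R(x\ot w)=\pm\,x\ot R(w)$ for all $x$ and $w$. Since $R$ vanishes on the
empty word, it vanishes on every word.
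\end{proof}

\begin{remark}\label{ring}
Theorem \ref{main} holds for graded modules over any commutative ring.
The only division above was the factor $\frac{1}{2}$ in Section 4.2.
To avoid it, pair the terms $(a,b)$ and $(b,a)$ with $a\neq b$ into a
commutator. For the term $a=b$, let $D$ be an odd derivation. Then $D^{2}$
is a derivation, and (\ref{step}) and (\ref{ind}) give
$$
[(D^{(a)})^{2},x^{(-1)}]=[D^{(a)},[D^{(a)},x^{(-1)}]]
=(D^{2}x)^{(2a-1)}=[(D^{2})^{(2a)},x^{(-1)}].
$$
Both $(D^{(a)})^{2}$ and $(D^{2})^{(2a)}$ kill the empty word, so they
are equal.
\end{remark}

\end{document}
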